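\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Grid}{\mathcal{Q}}
\newcommand{\Rsim}{\mathcal{R}^*_{\mathrm{sim}}}
\newcommand{\Rseq}{\mathcal{R}^*_{\mathrm{seq}}}

\title{Pricing Social Goods: Tight Bounds and Approximation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social good benefits people who do not own it, so its seller competes with the option of free riding. Eden, Ezra and Feldman (ESA 2017) introduced a Bayesian model of such sales and gave approximately optimal posted prices for three types of externalities. We improve their guarantees for all three. For the simultaneous sale of a public good, where the worst equilibrium of the posted prices is compared with the best equilibrium of any prices, the best possible ratio was known to lie between $4/e$ and $5.83$. We show that it is exactly $27/16$, and that it is exactly $4$ if all buyers must be offered the same price. For sequential sales we give a fully polynomial-time approximation scheme against the fully adaptive optimum, in place of the earlier ratios $4$, $6$ and $O(\log n)$. We also give the first constant-factor approximation for simultaneous sales with availability-based externalities.
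\end{abstract}

\section{Introduction}

A laboratory that buys a poster printer ends up printing for the whole corridor, and a household that buys a ladder lends it to the street. In both cases a customer who likes the product may still decline it, because she expects somebody else to buy. Her willingness to pay then depends on the prices offered to the other customers, and one list of prices can lead to several outcomes with very different revenues. We ask how much of the optimal revenue a seller can guarantee in this situation.

We work in the model of \emph{social goods} of Eden, Ezra and Feldman~\cite{EEF}. A good in unlimited supply is offered to $n$ agents, whose values $v_i\ge0$ are drawn independently from known regular distributions $F_i$. An agent who buys at price $p_i$ has utility $v_i-p_i$. If she refuses and the final set of buyers is $S$, her utility is $v_i\,x_i(S)$, where $x_i$ is a known monotone function with values in $[0,1]$ and $x_i(\emptyset)=0$. Three families of such functions are studied in~\cite{EEF}; in each formula, $S\neq\emptyset$ and $i\notin S$.
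\begin{itemize}
\item[(a)] \emph{Full externalities} (public goods): $x_i(S)=1$.
\item[(b)] \emph{Status-based externalities}: $x_i(S)=w_i$, for a number $w_i\in[0,1]$.
\item[(c)] \emph{Availability-based externalities}: $x_i(S)=w(|S|)$, for a non-decreasing function $w$ with $w(0)=0$.
\end{itemize}

In a \emph{simultaneous} sale all agents decide at once. A price vector is judged by its worst equilibrium, and the benchmark is the best equilibrium of the best price vector. In a \emph{sequential} sale the agents decide one after another, and the seller commits to a scheme in which a price may depend on who has bought so far.

\subsection{Our contribution}

Figure~\ref{fig:results} compares our bounds with the earlier ones.

\paragraph{(a) Full externalities.}\mbox{}\smallskip

\noindent\textbf{Theorem (informal):} For simultaneous sales, a $(27/16+\eps)$-approximation can be computed in polynomial time, and no pricing guarantees a ratio below $27/16$. Sequential sales admit a fully polynomial-time approximation scheme (FPTAS). With a non-discriminatory price, the best possible ratio is $4$ in both models.
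\medskip

The ratio $27/16=1.6875$ is our main result. Earlier analyses bound the optimum by the revenue of an auction for a private good. We instead compare directly with a nearly optimal equilibrium, and price its agents in decreasing order of their thresholds. The first agent receives a large discount. In any equilibrium with low revenue she must then pay a certain amount, which limits how often the other agents can be buying. This makes free riding less attractive, so a smaller discount suffices for the second agent, and so on. We show that this process reaches $16/27$ of the target revenue, unless a single agent already provides that much.

\paragraph{(b) Status-based externalities.}\mbox{}\smallskip

\noindent\textbf{Theorem (informal):} Sequential sales admit an FPTAS that uses two prices per agent, and a $(2+\eps)$-approximation that uses one. Simultaneous sales admit a $(43/16+\eps)$-approximation.
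\medskip

The last two bounds combine part (a) with the decomposition of the revenue into a private and a public part from~\cite{EEF}.

\paragraph{(c) Availability-based externalities.}\mbox{}\smallskip

\noindent\textbf{Theorem (informal):} Sequential sales admit an FPTAS against the optimal fully adaptive scheme. Simultaneous sales admit a $7.5$-approximation, even if each agent has her own function $w$.
\medskip

The $O(\log n)$ bound of~\cite{EEF} concerns \emph{price matrices}, in which a price depends only on the agent and on the number of earlier sales. An example in that paper shows that matrices are not optimal. Our scheme adds one index of polynomial range, which records a promise about how scarce the good will remain. For a seller who must use a matrix, we improve the ratio to $O(\log\log n)$, again against the fully adaptive optimum.

We claim tightness only for the ratios $27/16$ and $4$.

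\begin{figure}[t]
\centering\small
\begin{tabular}{llllll}
\toprule
Externalities & Sale & Prices & \cite{EEF} & This paper & Theorem\\
\midrule
Full & simultaneous & discriminatory & $5.83$ & $27/16+\eps$ (tight) & \ref{thm:main}\\
 & sequential & discriminatory & $4$ & $1+\eps$ & \ref{thm:fullseq}\\
 & both & non-discriminatory & $4e$ & $4$ (tight) & \ref{thm:uniform}\\
\midrule
Status & simultaneous & discriminatory & $6.83$ & $43/16+\eps$ & \ref{thm:status}\\
 & sequential & non-adaptive & $6$ & $2+\eps$ & \ref{thm:status}\\
 & sequential & adaptive & $6$ & $1+\eps$ & \ref{thm:status}\\
\midrule
Availability & simultaneous & discriminatory & -- & $7.5$ & \ref{thm:availsim}\\
 & sequential & matrix & $O(\log n)$ & $O(\log\log n)$ & \ref{thm:matrix}\\
 & sequential & adaptive & $O(\log n)$ & $1+\eps$ & \ref{thm:fptas}\\
\bottomrule
\end{tabular}
\caption{Approximation ratios for regular, non-identical distributions. The $O(\log n)$ bound is stated against the best price matrix. Our sequential bounds hold against the best adaptive scheme.}
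\label{fig:results}
\end{figure}

\subsection{Related work}

Feldman, Kempe, Lucier and Paes Leme~\cite{FKLP} gave a constant-factor approximation for the simultaneous sale of a public good to identically distributed agents. The closest work to this paper is~\cite{EEF}. In addition to the bounds in Figure~\ref{fig:results}, it proves a lower bound of $4/e$ and a non-discriminatory upper bound of $4$ for identical distributions. The only later improvement we know of is indirect: the tight ratio of about $2.62$ for anonymous pricing, due to Jin, Lu, Qi, Tang and Xiao~\cite{JLQTX}, lowers the gap $4e$ to about $10.5$. From~\cite{EEF} we reuse the description of equilibria and the observation that discounted prices lead either to low thresholds or to many sales.

We use regularity through the comparison with triangular revenue curves that is standard in the study of anonymous pricing~\cite{AHNPY}. Giving successive agents smaller concessions, in order to exclude bad equilibria, resembles the divide-and-conquer contracts of Segal~\cite{Segal} and Winter~\cite{Winter}.

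Keeping a promised continuation value as a state variable goes back to Spear and Srivastava~\cite{SS}. Rounded tables of such values have been used to compute commitment strategies in two-player sequential games~\cite{BBHMS,ABH}. Our observation is that a single promise serves all $n$ agents at once. For full externalities with one candidate threshold per agent, the seller's problem is the all-or-nothing subset problem, for which Goldberg and Rudolf~\cite{GR} proved NP-hardness and gave an FPTAS.

\subsection{Organization}

Section~\ref{sec:model} sets up the notation. Sections~\ref{sec:full}, \ref{sec:status} and~\ref{sec:avail} treat full, status-based and availability-based externalities. The lower bounds are proved in Appendix~\ref{app:lower}, and the result on price matrices in Appendix~\ref{app:matrix}.

\section{Models and preliminaries}\label{sec:model}

Each $F_i$ is continuous and strictly increasing on its support, which is an interval. For $q\in(0,1]$, let $t_i(q)$ be the point of the support with $1-F_i(t_i(q))=q$, and let $R_i(q)=q\,t_i(q)$. Set $t_i(0)=\infty$ and $R_i(0)=0$. \emph{Regularity} means that $R_i$ is concave on $(0,1]$. Since $R_i(1)\ge0$, it implies
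\begin{equation}\label{eq:reg}
\frac{R_i(b)}{1-b}\ \ge\ \frac{R_i(q)}{1-q}\qquad\text{for }0\le q\le b<1 .
\end{equation}
Running times count arithmetic operations and evaluations of the functions $t_i$.

The \emph{gain} of agent $i$ is $\gamma_i=1-\E[x_i(S)]$, where $S$ is the final set of buyers if she refuses. She buys when $v_i$ exceeds the threshold $p_i/\gamma_i$, which is taken to be $\infty$ if $\gamma_i=0$. If she buys with probability $b_i$, her expected payment is at most $\gamma_iR_i(b_i)$, with equality when $b_i<1$. An agent who receives no offer has price $\infty$ and pays nothing.

\paragraph{Simultaneous sales model.}
An equilibrium is a vector of purchase probabilities with $b_i=1-F_i(p_i/\gamma_i)$ for all $i$, where $\gamma_i$ is computed from independent purchases with probabilities $(b_j)_{j\ne i}$. Every price vector has an equilibrium~\cite[Section 2]{EEF}. The benchmark $\Rsim$ is the supremum of the revenue over all price vectors and all their equilibria. Prices are a $c$-approximation if they earn at least $\Rsim/c$ in \emph{every} equilibrium. Since $x_i(\emptyset)=0$, we always have
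\begin{equation}\label{eq:gain}
\gamma_i\ \ge\ \prod_{j\ne i}(1-b_j).
\end{equation}

\paragraph{Sequential sales model.}
The agents arrive in the order $1,\dots,n$. A scheme specifies a price $p_i(S)$ for every set $S\subseteq[i-1]$ of earlier buyers, and backward induction determines all gains and thresholds. The scheme is \emph{non-adaptive} if $p_i(S)$ does not depend on $S$. The benchmark $\Rseq$ is the supremum of the revenue over all schemes.

\paragraph{Plans.}
It is convenient to choose purchase probabilities first and prices afterwards. A \emph{plan} $\q$ assigns a purchase probability $q_i(S)$ to every $i$ and $S\subseteq[i-1]$. It is \emph{oblivious} if $q_i(S)$ does not depend on $S$. Let $\gamma_i(S)$ be the gain of agent $i$ after history $S$ when the later agents follow the plan. The \emph{value} of the plan is
\[
U(\q)=\sum_i\sum_{S\subseteq[i-1]}\Pr[\text{the buyers before $i$ are }S]\cdot\gamma_i(S)\cdot R_i(q_i(S)).
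\]
The revenue of a sequential scheme is at most the value of the plan it induces. The revenue of a simultaneous equilibrium is at most the value of the oblivious plan $(b_i)_i$.

Let $\delta\le1/2$ be the reciprocal of an integer, and let $\Grid$ be the set of multiples of $\delta^2$ in $[\delta,1-\delta]$. A \emph{grid plan} has all its probabilities in $\Grid$.

\begin{lemma}\label{lem:grid}
For every plan $\q$ there is a grid plan $\q'$ with $U(\q')\ge(1-\delta)^nU(\q)$, which is oblivious if $\q$ is. Moreover, $\max_{q\in\Grid}R_i(q)\ge(1-\delta)\sup_qR_i(q)$.
\end{lemma}
\begin{proof}
Replace each probability $q<\delta$ by $q'=\delta$, and each other $q$ by the largest $q'\in\Grid$ with $q'\le q$. Then $q'\ge(1-\delta)q$ and $1-q'\ge(1-\delta)(1-q)$. Also $R_i(q')\ge(1-\delta)R_i(q)$, by~\eqref{eq:reg} in the first case and by $t_i(q')\ge t_i(q)$ in the second. After expanding the gains, $U$ is a non-negative combination of products of $n$ factors, each of the form $q$, $1-q$ or $R_i(q)$.
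\end{proof}

\section{Pricing goods with full externalities}\label{sec:full}

Under full externalities only the probabilities $q_i=q_i(\emptyset)$ matter, and the value of a plan is
\[
V(\q)=\sum_iR_i(q_i)\prod_{j\ne i}(1-q_j).
\]
Let $V^*=\sup_{\q}V(\q)$. By the revenue equivalence of~\cite[Section 3.1]{EEF}, $\Rsim=\Rseq=V^*$.

\subsection{The optimal ratio for simultaneous sales}

\begin{theorem}\label{thm:main}
For goods with full externalities and every $\eps>0$, prices that give a $(27/16+\eps)$-approximation to $\Rsim$ can be computed in time $\mathrm{poly}(n,1/\eps)$. For every $c<27/16$ there is an instance with three identically distributed regular agents in which no prices give a $c$-approximation.
\end{theorem}

Fix a target $\q\in(0,1)^n$, and choose the unit of money so that $V(\q)=27/16$. We construct prices that earn at least $1$ in every equilibrium. Write
\[
T_i=t_i(q_i),\qquad r_i=T_iq_i,\qquad y_i=\frac{q_i}{1-q_i},
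\]
and rename the agents so that $T_1\ge\dots\ge T_n$. If some $r_i\ge1$, we offer the good to agent $i$ alone, at price $T_i$, and are done. Assume from now on that $r_i<1$ for all $i$, and run the following procedure.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
Set $z_0=2$ and $W_0=0$. For $j=1,\dots,n$:
\begin{itemize}
\item If $W_{j-1}\ge z_{j-1}$ or $T_j<2z_{j-1}$, stop.
\item Otherwise set
\[
p_j=T_j/z_{j-1},\qquad W_j=W_{j-1}+T_jy_j,\qquad z_j=z_{j-1}-y_j(T_j-2z_{j-1}).
\]
\end{itemize}
Agents who were not assigned a price receive no offer.
\end{minipage}}
\medskip

Let $1,\dots,m$ be the agents who receive an offer, and put $W=W_m$ and $z=z_m$. For $j\le m$ we have $z_{j-1}>W_{j-1}\ge0$, $p_j\ge2$ and $z_j\le z_{j-1}$. We first show that the prices succeed if $W\ge z$, and then that $W<z$ is impossible.

\begin{lemma}\label{lem:secure}
If $W\ge z$, then every equilibrium has revenue at least $1$. This holds for arbitrary externality functions $x_i$.
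\end{lemma}
\begin{proof}
Suppose that an equilibrium has $\sum_{i\le m}p_ib_i<1$, and let $Q=\prod_i(1-b_i)$. By the union bound,
\begin{equation}\label{eq:union}
2Q\ \ge\ 2-2\sum_{i\le m}b_i\ >\ 1+\sum_{i\le m}\Big(1-\frac2{p_i}\Big)p_ib_i .
\end{equation}
Every term of the last sum is non-negative. In particular $Q>1/2$, and $b_i<1$ for all $i$.

We show by induction on $j\le m$ that $p_ib_i\ge QT_iy_i$ for all $i\le j$ and that $Qz_j>1$. For $j=0$ this says $Q>1/2$. Assume it holds for $j-1$. By~\eqref{eq:gain}, $\gamma_j\ge Q>1/z_{j-1}$. So the threshold of agent $j$ is below $T_j$, and $b_j\ge q_j$. By~\eqref{eq:gain} and~\eqref{eq:reg},
\[
p_jb_j=\gamma_jR_j(b_j)\ \ge\ Q\,\frac{R_j(b_j)}{1-b_j}\ \ge\ Q\,\frac{R_j(q_j)}{1-q_j}=QT_jy_j .
\]
Since $(1-2/p_i)T_iy_i=z_{i-1}-z_i$, the first $j$ terms in~\eqref{eq:union} give $2Q>1+Q(2-z_j)$. That is, $Qz_j>1$.

Taking $j=m$, the revenue is at least $QW\ge Qz>1$, a contradiction.
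\end{proof}

Let $d=2-z$ and $P=\prod_{i\le m}(1+y_i)$. Under the target $\q$, the probability that none of the first $m$ agents buys is $1/P$.

\begin{lemma}\label{lem:P}
If $W<z$, then $0\le d<1$ and
\begin{align}
4P&\ \ge\ W+4-d,\label{eq:P1}\\
9P&\ \ge\ 3W+8-\tfrac52d.\label{eq:P2}
\end{align}
\end{lemma}
\begin{proof}
All indices in this proof range over $[m]$. Let $Y=\sum_iy_i$. The update rules give $W+z=2+2\sum_iy_iz_{i-1}$, so
\[
2\le W+z\le2+4Y\le4P-2 .
\]
The upper bound is~\eqref{eq:P1}. The lower bound and $W<z$ give $z>1$, and so $0\le d<1$.

For~\eqref{eq:P2}, define
\[
e_i=y_i(T_i-4),\qquad D=\sum_ie_i=W-4Y,\qquad X=\sum_i\sum_{k\ne i}e_iy_k,\qquad Z=\sum_ie_i\sum_{k\ne i}\Big(y_k+\frac{e_k}2\Big).
\]
The numbers $d_j=2-z_j$ are non-negative and non-decreasing, and $d_j=d_{j-1}+e_j+2y_jd_{j-1}$. Hence $d\ge d_j\ge\sum_{i\le j}e_i$ for every $j$. For $i<k$ we have $e_iy_k\ge e_ky_i$, because $T_i\ge T_k$. Therefore
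\begin{equation}\label{eq:DX}
d=D+2\sum_ky_kd_{k-1}\ \ge\ D+2\sum_{i<k}e_iy_k\ \ge\ D+X .
\end{equation}

Next, $T_k\ge2z>2$, so the numbers $y_k+e_k/2=y_k(T_k-2)/2$ are non-negative. Their sum is $(W+D)/4\le(z+d)/4=1/2$. The indices with $e_i>0$ form a prefix, so the positive $e_i$ sum to at most $d$. It follows that $Z\le d/2$.

Finally, let $a_i=3y_i+e_i=(r_i-q_i)/(1-q_i)$. This lies in $[0,1]$, since $T_i>1$ and $r_i<1$. Bonferroni's inequality gives $0\le\prod_i(1-a_i)\le1-\sum_ia_i+\sum_{i<k}a_ia_k$, which expands to
\[
3Y+D\ \le\ 1+9\sum_{i<k}y_iy_k+2X+Z .
\]
Consequently,
\[
9P\ \ge\ 9+9Y+9\sum_{i<k}y_iy_k\ \ge\ 8+12Y+D-2X-Z\ =\ 8+3W-2(D+X)-Z .
\]
Now~\eqref{eq:P2} follows from~\eqref{eq:DX} and $Z\le d/2$.
\end{proof}

\begin{lemma}\label{lem:fail}
If $W<z$, then $V(\q)<27/16$.
\end{lemma}
\begin{proof}
Let $\theta=1-\frac1{2z}=\frac34-\frac d{4z}$. Since $1<z\le2$,
\begin{equation}\label{eq:theta}
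\frac12<\theta\le\frac34-\frac d8
\qquad\text{and}\qquad
\theta^2\le\frac{36-11d}{64}.
\end{equation}
As $W<z$, the procedure ended because $m=n$ or $T_{m+1}<2z$. Hence every $i>m$ has $q_i\ge r_i/(2z)$, that is, $1-q_i\le(1-r_i)+r_i\theta$. Let $K$ be a sum of independent Bernoulli variables with means $(r_i)_{i>m}$. Its generating function and the derivative of that function give
\[
\prod_{i>m}(1-q_i)\le\E[\theta^K],\qquad
\sum_{i>m}r_i\prod_{j>m,\,j\ne i}(1-q_j)\le\E[K\theta^{K-1}].
\]
Splitting $V(\q)$ into the terms with $i\le m$ and those with $i>m$, we obtain
\[
V(\q)\le\frac{\E[h_K]}P,\qquad\text{where }h_k=W\theta^k+k\theta^{k-1}.
\]
We show that $h_k\le\frac{27}{16}P$ for all $k$, with strict inequality for $k=0$. This proves the lemma, because $\Pr[K=0]=\prod_{i>m}(1-r_i)>0$.

\smallskip\noindent\textbf{Case $k=0$.} By~\eqref{eq:P1}, $4P\ge W+z+2\ge3W$. So $h_0\le\frac43P$.

\smallskip\noindent\textbf{Case $k=1$.} The expression $W\theta+1-\frac5{12}(W+z+2)$ increases with $W$, and at $W=z$ it equals $(z-2)/6\le0$. By~\eqref{eq:P1}, $h_1\le\frac53P<\frac{27}{16}P$.

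\smallskip\noindent\textbf{Case $k=2$.} By~\eqref{eq:theta}, $64h_2\le(36-11d)W+96-16d$, and we must bound this by $108P$. If $W\ge4/3$, it is at most $36W+96-30d$, and~\eqref{eq:P2} applies. If $W\le4/3$, then by~\eqref{eq:P1} it suffices to check that $(9-11d)W\le12-11d$. This inequality is linear in $W$ and holds at $W=0$ and at $W=4/3$.

\smallskip\noindent\textbf{Case $k\ge3$.} Since $\theta\le3/4$, we have $\theta^k\le27/64$ and $k\theta^{k-1}\le3\theta^2$. By~\eqref{eq:theta} and~\eqref{eq:P1}, $64h_k\le27W+108-33d\le108P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $V(\q)=27/16$, Lemma~\ref{lem:fail} gives $W\ge z$, and Lemma~\ref{lem:secure} applies. In the original units, the prices earn at least $\frac{16}{27}V(\q)$ in every equilibrium. It remains to take $\q$ from Theorem~\ref{thm:fullseq} below and to rescale $\eps$. The lower bound is proved in Appendix~\ref{app:lower}.
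\end{proof}

\subsection{Near optimal sequential sale}

\begin{theorem}\label{thm:fullseq}
A vector $\q\in(0,1)^n$ with $V(\q)\ge(1-\eps)V^*$ can be computed in time $\mathrm{poly}(n,1/\eps)$. In a sequential sale with full externalities, the non-adaptive prices $p_i=t_i(q_i)\prod_{j>i}(1-q_j)$ earn $V(\q)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:fptas}, whose proof does not use this section, to full externalities, and let $q_i=q_i(\emptyset)$. By backward induction, if nobody has bought before agent $i$, her gain is $\prod_{j>i}(1-q_j)$ and she buys with probability $q_i$.
\end{proof}

\subsection{Non-discriminatory prices}

\begin{theorem}\label{thm:uniform}
Let $\mu$ be the median of the highest value, so that $\prod_iF_i(\mu)=1/2$. For goods with full externalities, the non-discriminatory price $\mu/2$ earns at least $V^*/4$, in every equilibrium of the simultaneous sale and for every order of the sequential sale. In both models, no non-discriminatory price guarantees a ratio below $4$.
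\end{theorem}
\begin{proof}
We first show that $V^*\le\mu$. Given $\q$, let $L=\{i:q_i>1-F_i(\mu)\}$ and $Q_L=\prod_{i\in L}(1-q_i)$. The agents in $L$ have $t_i(q_i)\le\mu$. Their terms in $V(\q)$ therefore sum to at most $\mu$ times the probability that exactly one of them buys, which is at most $\mu(1-Q_L)$. By~\eqref{eq:reg}, the other terms sum to at most
\[
Q_L\sum_{i\notin L}\frac{R_i(q_i)}{1-q_i}
\ \le\ \mu Q_L\sum_i\Big(\frac1{F_i(\mu)}-1\Big)
\ \le\ \mu Q_L\Big(\prod_i\frac1{F_i(\mu)}-1\Big)=\mu Q_L .
\]

The next step follows the price-halving argument of~\cite[Section 3.4]{EEF}. Let $Q$ be the probability that nobody buys at price $\mu/2$. In both models, an agent who has seen no purchase has gain at least $Q$. If $Q>1/2$, the thresholds of all such agents are below $\mu$, so $Q\le\prod_iF_i(\mu)=1/2$, a contradiction. Hence the revenue is at least $(1-Q)\mu/2\ge\mu/4$. The lower bound is proved in Appendix~\ref{app:lower}.
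\end{proof}

\section{Pricing goods with status-based externalities}\label{sec:status}

\begin{theorem}\label{thm:status}
For goods with status-based externalities, the following can be computed in time $\mathrm{poly}(n,1/\eps)$:
\begin{itemize}
\item[(i)] a $(1+\eps)$-approximation to $\Rseq$ with two prices per agent, one used before the first sale and one after it;
\item[(ii)] a non-adaptive $(2+\eps)$-approximation to $\Rseq$;
\item[(iii)] a $(43/16+\eps)$-approximation to $\Rsim$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is Theorem~\ref{thm:fptas} with $w(k)=1$ for all $k\ge1$. In this case the prices of Lemma~\ref{lem:implement} depend only on whether $S$ is empty.

For the other parts, let $\Pi=\sum_i(1-w_i)\sup_qR_i(q)$. In every plan, $\gamma_i(S)=1-w_i$ for $S\ne\emptyset$, and $\gamma_i(\emptyset)=1-w_i+w_i\prod_{j>i}(1-q_j(\emptyset))$. So every plan has value at most $\Pi+V^*$, and this bounds both benchmarks.

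Let $q_i^\circ$ maximize $R_i$ on $\Grid$. The gain of agent $i$ is never below $1-w_i$. Hence the prices $(1-w_i)t_i(q_i^\circ)$ earn at least $\sum_i(1-w_i)R_i(q_i^\circ)\ge(1-\delta)\Pi$ in both models.

Now take $\q$ from Theorem~\ref{thm:fullseq}. In a sequential sale, the prices $t_i(q_i)\big(1-w_i+w_i\prod_{j>i}(1-q_j)\big)$ make agent $i$ buy with probability $q_i$ if nobody has bought yet, so the first sale alone earns at least $V(\q)$. In a simultaneous sale, the prices constructed for Theorem~\ref{thm:main} earn at least $\frac{16}{27}V(\q)$, because Lemma~\ref{lem:secure} allows arbitrary externalities.

In each model, choose the prices with the larger guarantee. Up to the rounding losses, the ratios are $1+1$ and $1+27/16$.
\end{proof}

\section{Pricing goods with availability-based externalities}\label{sec:avail}

\subsection{Near optimal sequential sale}

We consider externalities of the form
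\begin{equation}\label{eq:product}
x_i(S)=w_i\cdot w(|S|)\qquad(i\notin S),
\end{equation}
which include all three families. Let $g(j)=1-w(j)$ for $j<n$ and $g(n)=0$, and let $N$ be the final number of buyers.

\begin{theorem}\label{thm:fptas}
For externalities of the form~\eqref{eq:product}, one can compute in time $\mathrm{poly}(n,1/\eps)$ a grid plan of value at least $(1-\eps)\Rseq$, and a pricing scheme that earns at least this value. Both are described by tables of polynomial size.
\end{theorem}

For a plan and a set $S\subseteq[i-1]$, let $\Gamma_i(S)$ be the expectation of $g(N)$ given that the buyers before $i$ are $S$. Then $\Gamma_{n+1}(S)=g(|S|)$ and, with $q=q_i(S)$,
\begin{equation}\label{eq:Gamma}
\Gamma_i(S)=(1-q)\,\Gamma_{i+1}(S)+q\,\Gamma_{i+1}(S\cup\{i\}),\qquad
\gamma_i(S)=1-w_i+w_i\,\Gamma_{i+1}(S).
\end{equation}
Thus the remainder of the sale affects all earlier agents only through the number $\Gamma_i(S)$. We first check that plans can be turned into prices.

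\begin{lemma}\label{lem:implement}
Let $\q$ be a plan whose probabilities are all below $1$, and let $q_i^\circ<1$ satisfy $R_i(q_i^\circ)\ge R_i(q_i(S))$ for all $S$. Set $p_i(S)=\gamma_i(S)\,t_i(q_i(S))$ if $g(|S|)>0$. If $g(|S|)=0$, set $p_i(S)=(1-w_i)\,t_i(q_i^\circ)$, or make no offer if $w_i=1$. This scheme earns at least $U(\q)$.
\end{lemma}
\begin{proof}
Once $g(|S|)=0$, we have $g(N)=0$ whatever happens later, so later behavior changes no gain. At such a history agent $i$ pays $(1-w_i)R_i(q_i^\circ)$ in expectation, which is at least her term in $U(\q)$. If $g(|S|)>0$, then $\gamma_i(S)>0$, since with positive probability there is no further sale. By backward induction, agent $i$ then has gain $\gamma_i(S)$ and buys with probability $q_i(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Assume $\eps<1$ and let $\delta=1/\lceil2n/\eps\rceil$. Let $A$ be the least integer with $(1-\delta)^A\le\delta^n(1-\delta)^n$, so that $A=O(n\delta^{-1}\log(1/\delta))$. Define
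\[
L_j=\{g(j)(1-\delta)^a: a=0,\dots,A\}.
\]
A \emph{state} is a triple $(i,j,\lambda)$ with $0\le j<i\le n+1$ and $\lambda\in L_j$. It means that agent $i$ is next, that $j$ agents have bought, and that the seller has promised $\E[g(N)]\ge\lambda$. Set $J(n+1,j,\lambda)=0$ and
\[
J(i,j,\lambda)=\max\Big\{(1-w_i+w_i\lambda_0)R_i(q)+(1-q)\,J(i+1,j,\lambda_0)+q\,J(i+1,j+1,\lambda_1)\Big\}.
\]
The maximum is over $q\in\Grid$, $\lambda_0\in L_j$ and $\lambda_1\in L_{j+1}$ with $(1-q)\lambda_0+q\lambda_1\ge\lambda$, and it is $-\infty$ if there is no such choice. The table can be filled in polynomial time. Let $J^*=\max_{\lambda\in L_0}J(1,0,\lambda)$.

\smallskip\noindent\emph{The table nearly attains the optimum.} Fix any grid plan. Put $\lambda_{n+1}(S)=g(|S|)$. For $i\le n$, let $\lambda_i(S)$ be the largest element of $L_{|S|}$ that does not exceed
\begin{equation}\label{eq:average}
(1-q_i(S))\,\lambda_{i+1}(S)+q_i(S)\,\lambda_{i+1}(S\cup\{i\}).
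\end{equation}
We claim that this element exists and that $\lambda_i(S)\ge(1-\delta)^{n+1-i}\,\Gamma_i(S)$. By backward induction and~\eqref{eq:Gamma}, the number~\eqref{eq:average} lies between $(1-\delta)^{n-i}\,\Gamma_i(S)$ and $g(|S|)$. Every agent refuses with probability at least $\delta$, so $\Gamma_i(S)\ge\delta^ng(|S|)$. Thus~\eqref{eq:average} lies within the range of $L_{|S|}$, and rounding it down retains at least a $1-\delta$ fraction. This proves the claim.

The choice $\big(q_i(S),\lambda_{i+1}(S),\lambda_{i+1}(S\cup\{i\})\big)$ is feasible at the state $(i,|S|,\lambda_i(S))$, and its first term is at least $(1-\delta)^n\gamma_i(S)R_i(q_i(S))$. A second backward induction shows that $J^*$ is at least $(1-\delta)^n$ times the value of the plan. By Lemma~\ref{lem:grid}, $J^*\ge(1-\delta)^{2n}\Rseq\ge(1-\eps)\Rseq$.

\smallskip\noindent\emph{The table can be implemented.} Start at a state that attains $J^*$. At the state $(i,j,\lambda)$, take the maximizing triple $(q,\lambda_0,\lambda_1)$ and use the probability $q$. Move to $(i+1,j,\lambda_0)$ after a refusal and to $(i+1,j+1,\lambda_1)$ after a sale. Every state reached in this way has a finite entry, and the current state is determined by the set of earlier buyers. So this rule defines a grid plan.

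In this plan $\Gamma_i(S)$ depends only on the state, and~\eqref{eq:Gamma} computes it in polynomial time. By backward induction, it is at least the promise $\lambda$ of the state. Hence every gain is at least the quantity $1-w_i+w_i\lambda_0$ used in the table, and the plan has value at least $J^*$. Lemma~\ref{lem:implement}, with $q_i^\circ$ maximizing $R_i$ on $\Grid$, gives one price for each state.
\end{proof}

The scheme above uses the promise $\lambda$ in addition to the number of sales. The next theorem, proved in Appendix~\ref{app:matrix}, applies when only the number of sales may be used.

\begin{theorem}\label{thm:matrix}
For goods with availability-based externalities, a price matrix that gives an $O(\log\log n)$-approximation to $\Rseq$ can be computed in polynomial time.
\end{theorem}

\subsection{Near optimal simultaneous sale}

Here each agent may have her own availability function.

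\begin{theorem}\label{thm:availsim}
Suppose that $x_i(S)=1-g_i(|S|)$ for $i\notin S$, where each $g_i$ is non-negative and non-increasing with $g_i(0)=1$. Then prices that give a $7.5$-approximation to $\Rsim$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $\delta=1/(225n)$. For $k\in[n]$ and $\lambda>0$, define
\[
H_k(\lambda)=\sum_i\max\big\{g_i(k-1)R_i(q):\ q\in\Grid,\ g_i(k-1)\,t_i(q)\ge\lambda\big\},
\]
where an empty maximum is $0$. Offer agent $i$ the price $\frac58g_i(k-1)\,t_i(q_i)$, where $q_i$ attains her maximum, and make no offer if her maximum is empty. Consider any equilibrium.

\smallskip\noindent\textbf{Case 1:} $\sum_ib_i\ge3k/8$. Every price is at least $5\lambda/8$, so the revenue is at least $\frac{15}{64}k\lambda$.

\smallskip\noindent\textbf{Case 2:} $\sum_ib_i<3k/8$. By Markov's inequality, with probability at least $5/8$ fewer than $k$ agents other than $i$ buy. So $\gamma_i\ge\frac58g_i(k-1)$, and every agent with an offer has $b_i\ge q_i$. The revenue is at least $\frac58H_k(\lambda)$.

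\smallskip
We can therefore guarantee
\[
\rho=\max_{k,\lambda}\ \min\Big\{\tfrac{15}{64}k\lambda,\ \tfrac58H_k(\lambda)\Big\}.
\]
To find the maximum it suffices to try the polynomially many positive values $\lambda=g_i(k-1)\,t_i(q)$ with $q\in\Grid$. Let $\lambda_k=64\rho/(15k)$. By the definition of $\rho$, we have $H_k(\lambda)\le8\rho/5$ for all $\lambda>\lambda_k$.

Now let $\q$ be any oblivious grid plan. Let $N$ be its number of buyers, and $N_{-i}$ the number of buyers other than $i$. Then
\[
U(\q)=\sum_{k=1}^n\sum_i g_i(k-1)\,t_i(q_i)\,q_i\,\Pr[N_{-i}=k-1].
\]
Since $\sum_iq_i\Pr[N_{-i}=k-1]=k\Pr[N=k]$, the terms with $g_i(k-1)\,t_i(q_i)\le\lambda_k$ sum to at most $\sum_k\lambda_kk\Pr[N=k]\le64\rho/15$. Since $\Pr[N_{-i}=k-1]\le\Pr[N\in\{k-1,k\}]$, the other terms sum to at most
\[
\frac{8\rho}5\sum_k\Pr[N\in\{k-1,k\}]\le\frac{16\rho}5 .
\]
Hence $U(\q)\le112\rho/15$. By Lemma~\ref{lem:grid}, $\Rsim\le\frac{225}{224}\cdot\frac{112}{15}\rho=7.5\rho$.
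\end{proof}

\begin{thebibliography}{10}

\bibitem{AHNPY}
S.~Alaei, J.~Hartline, R.~Niazadeh, E.~Pountourakis, and Y.~Yuan.
Optimal auctions vs.\ anonymous pricing.
\emph{Games and Economic Behavior}, 118:494--510, 2019.

\bibitem{ABH}
A.~Aradhye, B.~Bo\v{s}ansk\'y, and M.~Hlav\'a\v{c}ek.
Computing Stackelberg equilibrium with memory in sequential games.
arXiv:2111.02111, 2021.

\bibitem{BBHMS}
B.~Bo\v{s}ansk\'y, S.~Br\^anzei, K.~A. Hansen, P.~B. Miltersen, and T.~B. S{\o}rensen.
Computation of Stackelberg equilibria of finite sequential games.
arXiv:1507.07677, 2015.

\bibitem{EEF}
A.~Eden, T.~Ezra, and M.~Feldman.
Pricing social goods.
In \emph{ESA 2017}, LIPIcs 87, pages 35:1--35:14, 2017.
Section numbers refer to the full version, arXiv:1706.10009.

\bibitem{FKLP}
M.~Feldman, D.~Kempe, B.~Lucier, and R.~Paes~Leme.
Pricing public goods for private sale.
In \emph{EC 2013}, pages 417--434, 2013.

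\bibitem{GR}
N.~Goldberg and G.~Rudolf.
On the complexity and approximation of the maximum expected value all-or-nothing subset.
arXiv:1706.07406, 2017.

\bibitem{JLQTX}
Y.~Jin, P.~Lu, Q.~Qi, Z.~G. Tang, and T.~Xiao.
Tight approximation ratio of anonymous pricing.
In \emph{STOC 2019}. arXiv:1811.00763.

\bibitem{Segal}
I.~Segal.
Coordination and discrimination in contracting with externalities: divide and conquer?
\emph{Journal of Economic Theory}, 113(2):147--181, 2003.

\bibitem{SS}
S.~E. Spear and S.~Srivastava.
On repeated moral hazard with discounting.
\emph{Review of Economic Studies}, 54(4):599--617, 1987.

\bibitem{Winter}
E.~Winter.
Incentives and discrimination.
\emph{American Economic Review}, 94(3):764--773, 2004.

\end{thebibliography}

\appendix

\section{Lower bounds of $27/16$ and $4$ for public goods}\label{app:lower}

Both bounds use an equilibrium in which only one agent ever buys. The same equilibrium gives the $4/e$ bound in~\cite[Appendix B]{EEF}; the improvement comes from the choice of distributions.

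\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $\eta\in(0,1/2]$. Take three agents whose common distribution $F$ is given by
\[
t(q)=\min\Big\{1-\eta q,\ \frac1{4q}\Big\}.
\]
This function is continuous and strictly decreasing, and $R(q)=\min\{q-\eta q^2,\,1/4\}$ is concave. So $F$ is regular, with support $[1/4,1]$. Since $t(q)\ge1-q$, we have $F(p)\le p$ for all $p\ge0$.

Consider any prices, and let $p_1$ be the smallest. Give agent $1$ the threshold $p_1$. Each other agent $i$ then has gain $F(p_1)$ and threshold $p_i/F(p_1)\ge1$, so she never buys. The gain of agent $1$ is therefore $1$, and this is an equilibrium. Its revenue is $p_1(1-F(p_1))\le1/4$. On the other hand,
\[
\Rsim\ \ge\ V\big(\tfrac14,\tfrac14,\tfrac14\big)=3\cdot\frac14\Big(1-\frac\eta4\Big)\cdot\frac9{16}=\frac{27}{64}\Big(1-\frac\eta4\Big).
\]
The ratio is at least $\frac{27}{16}(1-\eta/4)$, which tends to $27/16$ as $\eta\to0$.
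\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:uniform}]
Let $v_1$ be uniform on $[1-\eta,1]$ and $v_2$ uniform on $[0,1]$. Selling only to agent $1$ shows that $V^*\ge1-\eta$. A common price $p\notin(0,1)$ earns nothing. For $p\in(0,1)$, the thresholds $1$ for agent $1$ and $p$ for agent $2$ form an equilibrium of the simultaneous sale. They also form the equilibrium of the sequential sale in the order $1,2$. The revenue is $p(1-p)\le1/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:matrix}}\label{app:matrix}

Here $w_i=1$ for all $i$. If $q_i(S)$ depends only on $i$ and $|S|$, the same is true of the prices in Lemma~\ref{lem:implement}. We describe two such plans, with $\delta=1/(2n)$, and use the one with the larger guarantee.

\paragraph{An oblivious plan.}
For $k\in[n]$, let $M_k$ be the maximum of $\sum_iR_i(q_i)$ over $q_i\in\Grid\cup\{0\}$ with $\sum_iq_i\le k$. The $q_i$ are multiples of $\delta^2$, so the knapsack dynamic program computes $M_k$ in polynomial time. Let $B=\max_kg(k-1)M_k$. For the maximizing $k$ and $\q$, use the probabilities $q_i/2$. We have $R_i(q_i/2)\ge R_i(q_i)/2$, and by Markov's inequality fewer than $k$ agents other than $i$ buy with probability at least $1/2$. So this plan has value at least $B/4$.

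\paragraph{A plan that ends at the first refusal.}
Choose a subset of the agents, and make an offer to its $\ell$th member only if exactly $\ell-1$ agents have bought. Her gain is then $g(\ell-1)$. The best such plan with probabilities in $\Grid$ has value $C=C(1,0)>0$, where $C(n+1,j)=0$ and
\[
C(i,j)=\max\Big\{C(i+1,j),\ \max_{q\in\Grid}\big(g(j)R_i(q)+q\,C(i+1,j+1)\big)\Big\}.
\]

By Lemma~\ref{lem:grid}, it suffices to show that every grid plan has value $O(\log\log n)\cdot(B+C)$. Fix a grid plan and run it. Let $N_i$ be the number of sales before agent $i$, let $q_i$ be her purchase probability given the history, and put $\omega_i=R_i(q_i)/(1-q_i)$. Conditioning on the history before each agent gives
\begin{equation}\label{eq:refusals}
U=\E\Big[\sum_{i\text{ refuses}}g(N)\,\omega_i\Big].
\end{equation}
Call the offer to agent $i$ \emph{large} if $g(N_i)\,\omega_i>2C$, and \emph{small} otherwise.

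\begin{lemma}
Large offers contribute at most $2C$ to~\eqref{eq:refusals}.
\end{lemma}
\begin{proof}
Fix a history before agent $i$. Let $\tau\ge i$ be the next agent who refuses a large offer, and let $\xi=g(N_\tau)\,\omega_\tau$, with $\xi=0$ if there is no such agent. We claim that $\E[\xi]\le C(i,j)$ for every $j\le N_i$, by backward induction on $i$. If the offer to $i$ is small, then $\E[\xi]\le C(i+1,j)$. If it is large, then $\E[\xi]\le g(N_i)R_i(q_i)+q_i\,C(i+1,j+1)$. Both bounds are at most $C(i,j)$.

In particular $\E[\xi]\le C(i,0)\le C$. Since $\xi>2C$ whenever $\tau$ exists, $\tau$ exists with probability at most $1/2$. Applying both facts after each refused large offer, and using $g(N)\le g(N_\tau)$, bounds the contribution by $C(1+\frac12+\frac14+\cdots)=2C$.
\end{proof}

\begin{lemma}
Small offers contribute at most $(10B+2C)(\log_2s+3)$ to~\eqref{eq:refusals}, where $s=\lfloor\log_2n\rfloor+1$.
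\end{lemma}
\begin{proof}
For each of the $s$ powers of two $k\le n$, let
\[
Z_k=\sum_{i\text{ refuses},\ N_i<2k}\min\{2C,\ g(k-1)\,\omega_i\}.
\]
If some agent refuses, then $k\le N+1<2k$ for one of these $k$, and the small offers contribute at most $Z_k$ to the sum in~\eqref{eq:refusals}. It therefore suffices to bound $\E[\max_kZ_k]$.

Fix $k$ and any history, and let $I$ be the random set of remaining agents with $N_i<2k$. The expectation of $\sum_{i\in I}q_i$ is the expected number of sales to $I$, which is at most $2k$. First-fit packing splits $I$ into at most $1+\frac2k\sum_{i\in I}q_i$ groups, in each of which the $q_i$ sum to at most $k$. So the expected further growth of $Z_k$ is at most
\[
g(k-1)\,\E\Big[\sum_{i\in I}R_i(q_i)\Big]\ \le\ g(k-1)\,M_k\,\E\Big[1+\frac2k\sum_{i\in I}q_i\Big]\ \le\ 5B .
\]
Thus, after any history, $Z_k$ grows by a further $10B$ with probability at most $1/2$.

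Let $\Lambda=10B+2C$. Each step adds at most $2C$ to $Z_k$, so after first reaching a multiple of $\Lambda$ it must grow by at least $10B$ to reach the next one. Hence $\Pr[Z_k\ge a\Lambda]\le2^{-a}$ for every integer $a\ge0$. By the union bound,
\[
\E[\max_kZ_k]\ \le\ \Lambda\sum_{a\ge0}\min\{1,\,s\,2^{-a}\}\ \le\ \Lambda(\log_2s+3).\qedhere
\]
\end{proof}

The two lemmas give $\Rseq=O(\log\log n)\cdot\max\{B/4,\,C\}$, which proves Theorem~\ref{thm:matrix}.

\end{document}
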